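# A short proof that a star is born in explosive Crump–Mode–Jagers processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lodewijks gave a summability condition under which the genealogical tree of an explosive Crump–Mode–Jagers process almost surely has a vertex of infinite degree at the explosion time. We give a self-contained proof of about one page. It decomposes the tree only at the root and ends with an inequality of the form $q\le q/2$. The proof needs weaker hypotheses, and it also shows that the tree has no infinite path.

## 1. The theorem

### The model

Individuals are the words $u\in\mathcal U=\bigcup_{d\ge0}\mathbb N^d$. The root is the empty word $\varnothing$, and $uk$ is the $k$th child of $u$. Each individual $u$ has a weight $W_u$ and inter-birth times $X(u1),X(u2),\ldots\in[0,\infty]$. The pairs $(W_u,(X(uj))_{j\ge1})$, $u\in\mathcal U$, are i.i.d. and are defined on a complete probability space.

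Birth times are given by $B(\varnothing)=0$ and $B(uk)=B(u)+\sum_{j\le k}X(uj)$. The tree at time $t$ and the explosion time are
$$
\mathscr T_t=\{u:B(u)\le t\},\qquad \tau=\inf\{t\ge0:|\mathscr T_t|=\infty\}.
$$

List the individuals in order of birth, breaking ties lexicographically. Let $\mathcal T_j$ consist of the first $j$ individuals, and put $\mathcal T_\infty=\bigcup_j\mathcal T_j$. Ancestors precede their descendants in this order, and anyone born after time $\tau$ has infinitely many predecessors. Hence **$\mathcal T_\infty$ is an infinite subtree of $\mathscr T_\tau$**. This is all we use about $\mathcal T_\infty$.

A *star* is a vertex of infinite degree. A *ray* is an infinite line of descent $\varnothing,\ k_1,\ k_1k_2,\ldots$. For the root, write
$$
W=W_\varnothing,\qquad S_n=\sum_{j\le n}X(j),\qquad R_n=\sum_{j>n}X(j).
$$
Thus $S_n$ is the birth time of the $n$th child, and $R_n$ is the further time the root needs to produce all its other children.

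**Theorem 1** (Lodewijks [7, Theorem 2.5]). *Suppose that the $X(j)$, $j\ge1$, are independent given $W$, and that the following hold.*

1. *There are positive random variables $Y_n$, $n\ge0$, with finite means, such that for every $w$ the law of $R_n$ given $W=w$ is stochastically dominated by $Y_n$.*
2. *There is an increasing sequence of positive numbers $\lambda_n\to\infty$ with $\sum_{n\ge1}\mathbb E[e^{\lambda_nY_n}]\,\mathbb E[e^{-\lambda_nS_n}]<\infty$.*
3. *$\mathbb E\,\#\{k\ge1:S_k=0\}<1$, and $R_n>0$ almost surely for every $n$.*

*Then $\mathcal T_\infty$ almost surely contains a star.*

### Previous work

Oliveira and Spencer [8] proved that a star appears in preferential attachment trees with a super-linear power attachment rule. Iyer and Lodewijks [4, Theorem 2.5] developed their method to prove Theorem 1 when $\lambda_n=c/\mathbb E Y_n$ and $\limsup_n\mathbb E e^{\lambda_nY_n}<\infty$. Lodewijks [7] removed this restriction. Iyer [3] has a different criterion, specific to preferential attachment trees without weights.

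The proof in [7] is the only one I know of Theorem 1 in full generality. It has three parts.

- A first-moment bound is proved for "conservative" words, whose first letter is their largest (Lemma 3.1).
- General words are cut at their running maxima. A sum over the number, positions and values of these maxima then controls the individuals that explode before all their ancestors (Proposition 3.2).
- Three further results are imported from [4]: non-explosion of the subtrees with bounded labels, an identification of $\mathcal T_\infty$, and the equality of $\tau$ with the infimum of the individual explosion times (Proposition 3.3 and Lemmas 3.4 and 3.5).

### What is new

We replace all three parts by one recursive inequality, for the Laplace transform of $\tau$ *restricted to the event that there is a ray*. Apart from standard measure theory, the only outside fact used is Kőnig's lemma: an infinite rooted tree contains a star or a ray. The argument proves the following stronger statement.

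**Theorem 2.** *Suppose that $R_0<\infty$ almost surely. Let $0<\lambda_1\le\lambda_2\le\cdots$ tend to infinity, and put $\ell_n=\mathbb E e^{-\lambda_nS_n}$. Suppose that there are finite constants $m_n$ such that*

- **(a)** $\mathbb E[e^{\lambda_nR_n}\mid S_1,\dots,S_n]\le m_n$ *almost surely, for every $n\ge1$;*
- **(b)** $\sum_{n\ge1} m_n\ell_n<\infty$;
- **(c)** $\sum_{k\ge1}\mathbb P(S_k=0)<1$.

*Then almost surely $\mathscr T_\tau$ contains no ray. Consequently $\mathcal T_\infty$ almost surely contains a star and no ray.*

Theorem 2 requires neither conditional independence, nor stochastic domination, nor $R_n>0$. In [7], the absence of a ray comes from a separate uniqueness theorem [4, Theorem 2.12], under an additional non-atomicity assumption.

**Theorem 2 implies Theorem 1.** Condition 1 with $n=0$ gives $R_0<\infty$ almost surely, so $\ell_n>0$. Put $m_n=\mathbb E e^{\lambda_nY_n}$. Condition 2 gives (b) and $m_n<\infty$, and condition 3 gives (c). By conditional independence and condition 1,
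$$
\mathbb E[e^{\lambda_nR_n}\mid W,S_1,\dots,S_n]=\mathbb E[e^{\lambda_nR_n}\mid W]\le m_n,
$$
which gives (a). ∎

## 2. Proof of Theorem 2

**Constants.** By (a) we have $m_k\ge1$, so $\sum_k\ell_k<\infty$ by (b). For $n\ge k$, the quantity $\mathbb E e^{-\lambda_nS_k}$ is at most $\ell_k$, and it tends to $\mathbb P(S_k=0)$ as $n\to\infty$. By dominated convergence, $\sum_{k\le n}\mathbb E e^{-\lambda_nS_k}$ tends to the sum in (c). We may therefore fix $\delta>0$, and then $N$, such that
$$
\sum_{k\le n}\mathbb E e^{-\lambda_nS_k}\le1-\delta\quad\text{for all }n>N,
\qquad\text{and}\qquad
\sum_{n>N}m_n\ell_n\le\frac\delta2. \tag{1}
$$

**The first step of a ray.** Let $A$ be the event that $\mathscr T_\tau$ contains a ray. Define $\tau^{(k)}$ and $A^{(k)}$ like $\tau$ and $A$, but for the family formed by child $k$ and its descendants, with time measured from the birth of $k$. The pair $(\tau^{(k)},\mathbf 1_{A^{(k)}})$ has the law of $(\tau,\mathbf 1_A)$ and is independent of $(X(j))_{j\ge1}$.

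The whole population is infinite once the family of $k$ is infinite, or once all the children of the root are born. Hence, for every $k$,
$$
\tau\le S_k+\tau^{(k)}\qquad\text{and}\qquad \tau\le S_k+R_k=R_0<\infty. \tag{2}
$$

Suppose that a ray of $\mathscr T_\tau$ passes through $k$. Then the family of $k$ contains a ray by its own time $\tau-S_k$, so $\tau^{(k)}\le\tau-S_k$. By (2), equality holds. Thus on $A$ there is a $k$ such that
$$
\tau=S_k+\tau^{(k)},\qquad A^{(k)}\text{ occurs},\qquad \tau^{(k)}\le R_k. \tag{3}
$$
Write $D_k$ for the event (3), so that $A\subseteq\bigcup_kD_k$.

**The recursive inequality.** Put
$$
x_n=\mathbb E[e^{-\lambda_n\tau};A],\qquad q=\min\Big\{1,\ \sum_{k>N}m_kx_k\Big\}.
$$
Fix $n>N$. We claim that
$$
x_n\le(1-\delta)\,x_n+\ell_n\,q. \tag{4}
$$

By independence and (1), the events $D_k$ with $k\le n$ contribute to $x_n$ at most
$$
\sum_{k\le n}\mathbb E\big[e^{-\lambda_nS_k}e^{-\lambda_n\tau^{(k)}};A^{(k)}\big]
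=x_n\sum_{k\le n}\mathbb E e^{-\lambda_nS_k}\le(1-\delta)\,x_n .
$$

On $\bigcup_{k>n}D_k$ we have $\tau\ge S_n$, so this union contributes at most $\mathbb E\big[e^{-\lambda_nS_n};\bigcup_{k>n}D_k\big]$. This expectation is trivially at most $\ell_n$. Since $\mathbf 1_{D_k}\le e^{\lambda_k(R_k-\tau^{(k)})}\mathbf 1_{A^{(k)}}$, it is also at most
$$
\sum_{k>n}\mathbb E\big[e^{-\lambda_nS_n}e^{\lambda_kR_k}\big]\;\mathbb E\big[e^{-\lambda_k\tau^{(k)}};A^{(k)}\big]
\ \le\ \ell_n\sum_{k>n}m_kx_k .
$$
In the last step we conditioned on $S_1,\dots,S_k$ and used (a). The smaller of these two bounds is at most $\ell_nq$, which proves (4).

**Conclusion.** Since $x_n\le1$, we may rearrange (4) to get $x_n\le\ell_nq/\delta$ for all $n>N$. By (1),
$$
q\ \le\ \sum_{n>N}m_nx_n\ \le\ \frac q\delta\sum_{n>N}m_n\ell_n\ \le\ \frac q2 .
$$
As $0\le q\le1$, this forces $q=0$, and so $x_n=0$ for $n>N$. Since $\tau<\infty$ almost surely, $\mathbb P(A)=0$.

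Thus the infinite tree $\mathcal T_\infty\subseteq\mathscr T_\tau$ almost surely has no ray. By Kőnig's lemma it has a star. ∎

*Note on measurability.* As a set of configurations $X$, the event $A$ is the projection of a Borel set of pairs (configuration, ray). It is therefore analytic, and so measurable for the completed law. One can avoid this fact by replacing $A$ with a Borel superset of minimal probability, and each $A^{(k)}$ with the corresponding copy. By minimality, $A\subseteq\bigcup_kD_k$ still holds up to a null set, and the rest of the proof is unchanged.

## 3. A complement: the number of stars

This section is not needed for Theorems 1 and 2. It shows that the same estimate also gives finiteness and uniqueness.

**Corollary 3.** *Under the hypotheses of Theorem 2, almost surely only finitely many individuals have infinitely many descendants in $\mathscr T_\tau$. In particular, $\mathcal T_\infty$ has finitely many stars. If the law of $R_0$ has no atoms, then $\mathcal T_\infty$ almost surely has exactly one star.*

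*Proof.* If $\mathscr T_t$ is infinite and $t<S_n$, then one of the first $n$ children has infinitely many descendants in $\mathscr T_t$. Therefore
$$
\tau\ge\min\Big\{S_n,\ \min_{k\le n}\big(S_k+\tau^{(k)}\big)\Big\},
\qquad\text{so}\qquad
e^{-\lambda_n\tau}\le e^{-\lambda_nS_n}+\sum_{k\le n}e^{-\lambda_n(S_k+\tau^{(k)})}.
$$
Taking expectations and using (1) gives $\mathbb E e^{-\lambda_n\tau}\le\ell_n/\delta$ for $n>N$. Hence
$$
\sum_{n>N}\mathbb P(\tau^{(n)}\le R_n)\le\sum_{n>N}m_n\,\mathbb E e^{-\lambda_n\tau}<\infty .
$$

Write $\tau^{(u)}$ and $R_n(u)$ for the analogues of $\tau$ and $R_n$ in the family of $u$. By the Borel–Cantelli lemma and the countability of $\mathcal U$, almost surely every $u$ has only finitely many children $un$ with $\tau^{(un)}\le R_n(u)$.

Let $I$ be the subtree of individuals with infinitely many descendants in $\mathscr T_\tau$. If $un\in I$, then
$$
B(un)+\tau^{(un)}\le\tau\le B(un)+R_n(u).
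$$
So every vertex of $I$ has finitely many children in $I$. By Theorem 2, $I$ has no ray. By Kőnig's lemma, $I$ is finite.

Finally, every star $u$ satisfies $B(u)+R_0(u)=\tau$. Let $u\ne v$, with the word $v$ at least as long as $u$. Then $R_0(v)$ is independent of $B(u)+R_0(u)-B(v)$. If $R_0$ has no atoms, these two variables differ almost surely, so $u$ and $v$ are not both stars. A union bound over the countably many pairs, together with Theorem 2, completes the proof. ∎

When the inter-birth times are independent exponentials given the weight, $R_0$ has no atoms. Theorem 2 and Corollary 3 then give the conclusion "a unique star and no infinite path" that [7] uses for preferential attachment trees with fitness.

## 4. Sources of the ideas

Decomposing an explosion time at the first generation is classical; see Grey [2] and Komjáthy [6]. Bounding first birth times through sums of Laplace transforms goes back at least to Kingman [5]. For Kőnig's lemma, see [1, Chapter 8].

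The Chernoff bound with a parameter $\lambda_n$ depending on the birth rank comes from [4, 7]. The elementary estimate (1), reproved above, appears within the proof of [7, Lemma 3.1]. Our split into $k\le n$ and $k>n$ is a one-step counterpart of the running-maximum decomposition used there.

The new step is to restrict the Laplace transform to the event $A$, which passes from the root to one of its children. The recursion then has no constant term, so it forces $\mathbb P(A)=0$ directly. Truncating $q$ at $1$ removes the need for any preliminary finiteness estimate.
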